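\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}

\title{$O_n$ is an $n$-MCFL, by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The language $O_n$ consists of the words in which $a_i$ and $\bar a_i$ occur equally often for each $1\leq i\leq n$. Gebhardt, Meunier, and Salvati showed that it is a Multiple Context-Free Language of dimension $n$, as Nederhof had conjectured. Their proofs rest on the Borsuk--Ulam theorem or on its combinatorial counterparts. We give a short proof that uses no outside theorem: its core is one double count modulo $2$ on the positions of a word. The proof applies to their grammar, and shows that some of its rules can be dropped.
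\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_n=\{a_1,\bar a_1,\dots,a_n,\bar a_n\}$. A word over $\Sigma_n$ belongs to $O_n$ when, for each $i$, it has as many letters $a_i$ as letters $\bar a_i$. Two fields have asked which grammars can generate this language.

In computational linguistics, the question comes from free word order. The language $MIX$ of words with equally many $a$'s, $b$'s, and $c$'s is rationally equivalent to $O_2$. It has served as a test for formalisms meant to describe natural languages~\cite{JVW91}, among them Multiple Context-Free Grammars (MCFG)~\cite{SMFK91}. In group theory, $O_n$ is the word problem of $\Z^n$, and so is a basic example in the classification of groups by the languages of their word problems~\cite{Gil05}.

Salvati~\cite{Sal15} proved that $O_2$ is a Multiple Context-Free Language of dimension $2$ (a $2$-MCFL). Further proofs are due to Nederhof~\cite{Ned16}, Chowdhury~\cite{Cho17}, and Caminati~\cite{Cam24}; the last of these is elementary, but limited to $n\leq 2$. Ho~\cite{Ho18} showed that every $O_n$ is an MCFL. Nederhof~\cite{Ned17} conjectured that dimension $n$ suffices, and observed that no smaller dimension does. The conjecture was settled by Gebhardt, Meunier, and Salvati~\cite{GMS22}, with an explicit grammar $G_n$. The preprint version of their paper derives the key decomposition lemma in two ways. One goes through necklace splitting, obtained from the Hobby--Rice theorem or from Tucker's lemma. The other goes through Ky Fan's lemma. All three of these tools are forms or consequences of the Borsuk--Ulam theorem. More recently, Yuyama~\cite{Yuy26} showed that no well-nested MCFG generates $O_n$ when $n\geq 3$.

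We give a self-contained proof that $G_n$ generates $O_n$ for every $n$. It is simpler than those of~\cite{GMS22} in two respects. First, the topological theorem and the work needed to apply it are replaced by a half-page count on the word itself (Lemma~\ref{lem:odd}). Second, almost all the case analysis disappears. The induction only asks whether the first and last letters of the word cancel, and the decomposition lemma has a single case. As a by-product, the rules that insert letters are needed only at the two outer ends of a tuple.

Several ideas are borrowed. From~\cite{GMS22} we take the grammar, the plan of an induction driven by a decomposition lemma, and two devices in the proof of that lemma: setting aside the two extreme letters, and barring every second component. The necklace splitting theorem is due to Goldberg and West~\cite{GW85}; see also Alon and West~\cite{AW86}. Our count follows the principle of the parity proofs of Tucker's and Ky Fan's lemmas~\cite{Fan52,FT81,PS05}, which raise the dimension one step at a time. Its closest predecessors are the combinatorial proofs of necklace splitting by Meunier~\cite{Meu08,Meu08b} and P\'alv\H{o}lgyi~\cite{Pal09}, which label a complex and then apply a lemma of that kind. Here neither the complex nor the labeling is needed.

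Section~\ref{sec:prelim} fixes notation and presents the grammar. Section~\ref{sec:main} deduces the theorem from the decomposition lemma. Section~\ref{sec:necklace} reduces that lemma to a statement on necklaces with an odd number of beads of each type, and Section~\ref{sec:count} proves this statement.

\section{Background on Multiple Context Free Grammars}\label{sec:prelim}

Put $[n]=\{1,\dots,n\}$. The empty word is $\varepsilon$, and $|w|$ is the length of $w$. The letters $a_i$ and $\bar a_i$ have \emph{type} $i$, and are said to be \emph{compatible} with each other. The word $\bar w$ is obtained from $w$ by exchanging $a_i$ and $\bar a_i$ throughout, for all $i$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $\mu\colon\Sigma_n^*\to\Z^n$ be the morphism with $\mu(a_i)=e_i$ and $\mu(\bar a_i)=-e_i$. Then $O_n=\mu^{-1}(0)$ and $\mu(\bar w)=-\mu(w)$. The $i$-th coordinate of $\mu(w)$ has the parity of the number of letters of type $i$ in $w$.

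A \emph{factorization} of $w$ is a tuple $(u_1,\dots,u_p)$ of possibly empty words with product $w$. Its \emph{cuts} are the $p-1$ numbers $|u_1\cdots u_k|$ for $1\leq k<p$. Every multiset of $p-1$ elements of $\{0,\dots,|w|\}$ is the multiset of cuts of exactly one factorization. We say that $(u_1,\dots,u_p)$ \emph{refines} a factorization $(s_1,\dots,s_q)$ of $w$ if every cut of the latter, other than $0$ and $|w|$, is a cut of the former. In that case $u_1,\dots,u_p$ can be grouped into $q$ consecutive, possibly empty, blocks with products $s_1,\dots,s_q$.

An MCFG has finitely many non-terminals, each with a \emph{rank}, an initial non-terminal $S$ of rank $1$, and finitely many rules
\[
A(w_1,\dots,w_k)\Rightarrow B_1(\mathbf{x}_1),\dots,B_p(\mathbf{x}_p)\qquad(p\geq 0).
\]
Here $A$ has rank $k$, each $\mathbf{x}_j$ is a list of as many variables as the rank of $B_j$, and all these variables are distinct. The $w_i$ are words made of letters and of these variables, and no variable occurs twice in $w_1\cdots w_k$. \emph{Derivability} is defined inductively: if a substitution of words for the variables makes every $B_j(\mathbf{x}_j)$ derivable, then it makes $A(w_1,\dots,w_k)$ derivable. The language $\mathcal{L}(G)$ of a grammar $G$ is the set of words $w$ such that $S(w)$ is derivable. It is an \emph{$n$-MCFL} if all ranks in $G$ are at most $n$.

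Our grammar $H_n$ has the non-terminal $S$, a non-terminal $I$ of rank $n$, and the following rules.
\begin{enumerate}
\item\label{r:init} $S(x_1\cdots x_n)\Rightarrow I(x_1,\dots,x_n)$.
\item\label{r:bin} $I(w_1,\dots,w_n)\Rightarrow I(x_1,\dots,x_n),\,I(y_1,\dots,y_n)$, for each factorization $(w_1,\dots,w_n)$ of $x_1y_1\cdots x_ny_n$.
\item\label{r:wrap} $I(\alpha x_1,x_2,\dots,x_{n-1},x_n\bar\alpha)\Rightarrow I(x_1,\dots,x_n)$, for each $\alpha\in\Sigma_n$.
\item\label{r:empty} $I(\varepsilon,\dots,\varepsilon)$, with an empty right-hand side.
\end{enumerate}
For $n=1$, the tuple $(\alpha x_1,\dots,x_n\bar\alpha)$ is to be read as $(\alpha x_1\bar\alpha)$, and likewise for similar tuples below. The grammar $G_n$ of~\cite{GMS22} consists of these rules together with the variants of~\eqref{r:wrap} that attach $\alpha$ and $\bar\alpha$ at any two of the $2n$ ends of $x_1,\dots,x_n$.

We use the rules~\eqref{r:bin} in the following form.
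\begin{quote}
(R) If $(u_1,\dots,u_{2n})$ refines $(s_1,\dots,s_n)$, and if $I(u_1,u_3,\dots,u_{2n-1})$ and $I(u_2,u_4,\dots,u_{2n})$ are derivable, then so is $I(s_1,\dots,s_n)$.
\end{quote}

\begin{example}
In $H_2$, rules~\eqref{r:empty} and~\eqref{r:wrap} give $I(a_1,\bar a_1)$ and $I(a_2,\bar a_2)$. By (R), we get $I(a_1a_2,\bar a_1\bar a_2)$ and also $I(a_1,a_2\bar a_1\bar a_2)$. Applying rule~\eqref{r:init} to either one shows that $a_1a_2\bar a_1\bar a_2\in\mathcal{L}(H_2)$.
\end{example}

\section{Main result}\label{sec:main}

Every rule of $G_n$ uses each of its variables exactly once, and introduces letters only in compatible pairs. Hence $\mathcal{L}(H_n)\subseteq\mathcal{L}(G_n)\subseteq O_n$. The reverse inclusions rest on the next lemma, which is proved in Section~\ref{sec:necklace}.

\begin{lemma}[Decomposition lemma]\label{lem:dec}
Let $(\alpha r_1,r_2,\dots,r_{n-1},r_n\beta)$ be a factorization of a word of $O_n$, where the $r_j$ are possibly empty words and $\alpha,\beta$ are letters with $\beta\neq\bar\alpha$. Then it is refined by a factorization $(u_1,\dots,u_{2n})$ such that $u_1u_3\cdots u_{2n-1}$ and $u_2u_4\cdots u_{2n}$ are nonempty words of $O_n$.
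\end{lemma}

\begin{proposition}\label{prop:derive}
If $s=s_1\cdots s_n$ belongs to $O_n$, then $I(s_1,\dots,s_n)$ is derivable in $H_n$.
\end{proposition}

\begin{proof}
We use induction on $|s|$. Rule~\eqref{r:empty} covers $s=\varepsilon$, so let $|s|\geq 2$.

Replace each cut of $(s_1,\dots,s_n)$ that equals $0$ or $|s|$ by a cut equal to $1$. The resulting factorization refines $(s_1,\dots,s_n)$ and has the form $(\alpha r_1,r_2,\dots,r_n\beta)$, with $\alpha$ and $\beta$ letters. By (R), applied with $u_2=u_4=\dots=u_{2n}=\varepsilon$, it suffices to derive $I(\alpha r_1,r_2,\dots,r_n\beta)$.

If $\beta=\bar\alpha$, then $r_1\cdots r_n\in O_n$. So $I(r_1,\dots,r_n)$ is derivable by induction, and rule~\eqref{r:wrap} concludes. If $\beta\neq\bar\alpha$, take $(u_1,\dots,u_{2n})$ from Lemma~\ref{lem:dec}. The words $u_1u_3\cdots u_{2n-1}$ and $u_2u_4\cdots u_{2n}$ are both nonempty, so both are shorter than $s$. Induction and (R) conclude.
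\end{proof}

For $s\in O_n$, Proposition~\ref{prop:derive} gives $I(s,\varepsilon,\dots,\varepsilon)$, and rule~\eqref{r:init} then gives $S(s)$. This proves the theorem.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, we have $\mathcal{L}(H_n)=\mathcal{L}(G_n)=O_n$. In particular, $O_n$ is an $n$-MCFL.
\end{theorem}

\begin{remark}
The decomposition lemma of~\cite{GMS22} is the special case of Lemma~\ref{lem:dec} in which every component has length at least $2$ and no two of the $2n$ end letters are compatible. Dropping these hypotheses is what shortens the induction and makes the extra rules of $G_n$ unnecessary.
\end{remark}

\section{Necklace splitting and proof of the decomposition lemma}\label{sec:necklace}

A word over $\Sigma_n$ can be seen as an open necklace whose beads have a type and a sign. It is cut into pieces, which go alternately to two thieves. When each type occurs an odd number of times, the thieves can only get equal shares by leaving out a bead of each type. The next lemma, proved in Section~\ref{sec:count}, says that they can do so by cutting at those very beads.

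\begin{lemma}\label{lem:odd}
Let $w\in\Sigma_n^*$ have an odd number of letters of each type. Consider the ways of writing $w=w_0c_1w_1\cdots c_nw_n$, where $c_1,\dots,c_n$ are letters of distinct types and $w_0,\dots,w_n$ are words with
\[
\sum_{k=0}^n(-1)^k\mu(w_k)=0 .
\]
Their number is odd. In particular, there is at least one.
\end{lemma}

Handing out the beads $c_k$ gives the signed necklace splitting theorem of~\cite{GMS22}, which we state as follows.

\begin{proposition}\label{prop:split}
Let $w\in\Sigma_n^*$ and $d\in\{-1,0,1\}^n$ satisfy $d\equiv\mu(w)\pmod 2$. Then $w$ has a factorization $(t_0,\dots,t_n)$ with $\sum_{k=0}^n(-1)^k\mu(t_k)=d$.
\end{proposition}

\begin{proof}
A type $i$ absent from $w$ has $d_i=0$ and can be ignored, since a shorter factorization can be padded with empty factors. So assume that all $n$ types occur.

For each $i$ with $d_i=0$, erase one letter of type $i$. Every type now occurs an odd number of times. Apply Lemma~\ref{lem:odd}, and put the erased letters back in their places. This gives $w=w_0c_1w_1\cdots c_nw_n$, with one letter $c_k$ of each type. The vector $z=\sum_k(-1)^k\mu(w_k)$ has $z_i=\pm1$ when $d_i=0$, and $z_i=0$ when $d_i=\pm1$. Hence $d-z\in\{-1,1\}^n$.

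Now attach each $c_k$ either to $w_{k-1}$ or to $w_k$. If $c_k$ has type $i$, one choice adds $e_i$ to the alternating sum and the other adds $-e_i$. So the choices can be made to add $d-z$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Put
\[
r=r_1r_2\cdots r_n,\qquad w=r_1\bar r_2r_3\bar r_4\cdots,\qquad d=\mu(\beta)-\mu(\alpha),
\]
where $w$ is $r$ with the factors of even index barred. Since $\beta\neq\bar\alpha$, we have $d\in\{-1,0,1\}^n$. Modulo $2$, we have $\mu(w)\equiv\mu(r)=-\mu(\alpha)-\mu(\beta)\equiv d$. Let $(t_0,\dots,t_n)$ be the factorization of $w$ given by Proposition~\ref{prop:split}. Its $n$ cuts and the $n-1$ cuts of $(r_1,\dots,r_n)$, taken together with multiplicity, define a factorization $(v_1,\dots,v_{2n})$ of $r$.

Consider a position of $r$, carrying a letter $c$. Say that it lies in $r_j$, and that the same position of $w$ lies in $t_k$. It has $(j-1)+k$ cuts on its left, so it lies in $v_{j+k}$. Its contribution to $\sum_k(-1)^k\mu(t_k)$ is $(-1)^{j-1+k}\mu(c)$. Summing over all positions gives
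\[
\mu(v_1v_3\cdots v_{2n-1})-\mu(v_2v_4\cdots v_{2n})=d=\mu(\beta)-\mu(\alpha).
\]
Thus the vectors $\mu(\alpha v_1v_3\cdots v_{2n-1})$ and $\mu(v_2v_4\cdots v_{2n}\beta)$ are equal. Their sum is $\mu(\alpha r\beta)=0$, so both vanish. The factorization $(u_1,\dots,u_{2n})=(\alpha v_1,v_2,\dots,v_{2n-1},v_{2n}\beta)$ is as required.
\end{proof}

\begin{example}
Take $n=2$ and the pair $(a_1a_1,\ \bar a_2\bar a_1\bar a_1a_2)$. Then $w=a_1a_2a_1a_1$ and $d=(-1,1)$. In Lemma~\ref{lem:odd}, the only solution takes the second and fourth letters of $w$ as $c_1$ and $c_2$. It leads to $(t_0,t_1,t_2)=(a_1a_2,\,a_1a_1,\,\varepsilon)$, and then to $(u_1,u_2,u_3,u_4)=(a_1a_1,\,\bar a_2,\,\bar a_1\bar a_1,\,a_2)$.
\end{example}

\section{Combinatorial proof of Lemma~\ref{lem:odd}}\label{sec:count}

Let $m=|w|$. For a position $q\in[m]$, let $b_q$ be the image under $\mu$ of the $q$-th letter of $w$. The type of $q$ is the type of that letter. For $P\subseteq[m]$, put
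\[
D(P)=\sum_{q\in[m]\setminus P}(-1)^{|P\cap[q]|}\,b_q .
\]
This is the alternating sum $\mu(w_0)-\mu(w_1)+\cdots$ over the factors that remain when the letters at the positions in $P$ are removed.

For $0\leq k\leq n$, let $\mathcal{P}_k$ be the family of sets made of exactly one position of each of the types $1,\dots,k$ and nothing else. Let $N_k$ be the number of $P\in\mathcal{P}_k$ for which the first $k$ coordinates of $D(P)$ vanish. We must show that $N_n$ is odd. Since $N_0=1$, it suffices to prove that $N_k\equiv N_{k-1}\pmod 2$ for each $k\in[n]$.

Fix $k$. As $w$ has an odd number of letters of type $k$, the $k$-th coordinate of $D(P)$ is odd for $P\in\mathcal{P}_{k-1}$ and even for $P\in\mathcal{P}_k$. Let
\[
X=\{z\in\Z^n\mid z_1=\dots=z_{k-1}=0\text{ and }z_k>0\}.
\]
Call a pair $(P,q)$, with $P\in\mathcal{P}_{k-1}$ and $q\in[m]\setminus P$, a \emph{crossing} if exactly one of the two points
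\begin{equation}\label{eq:step}
D(P\cup\{q\})+b_q\qquad\text{and}\qquad D(P\cup\{q\})-b_q \tag{$*$}
\end{equation}
lies in $X$. We count the crossings modulo $2$ in two ways.

\medskip\noindent\emph{Counting by $P$.}
Fix $P\in\mathcal{P}_{k-1}$, and reverse the signs of the terms of $D(P)$ one at a time, from right to left. This is a walk from $D(P)$ to $-D(P)$, with one step for each $q\notin P$. At the step for $q$, the terms to the right of $q$ have been reversed and those to its left have not, exactly as in $D(P\cup\{q\})$. So this step joins the two points~\eqref{eq:step}, and the crossings $(P,q)$ are the steps that enter or leave $X$.

Their number is odd if and only if exactly one of $D(P)$ and $-D(P)$ lies in $X$. The $k$-th coordinate of $D(P)$ is odd, hence nonzero, so this happens if and only if the first $k-1$ coordinates of $D(P)$ vanish. The total number of crossings is therefore congruent to $N_{k-1}$.

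\medskip\noindent\emph{Counting by the type $i$ of $q$.}
\begin{itemize}
\item If $i>k$, there is no crossing, because membership in $X$ does not depend on the $i$-th coordinate.
\item If $i<k$, then $P$ contains exactly one position $p$ of type $i$. Exchanging the roles of $p$ and $q$ changes neither $P\cup\{q\}$ nor $\{b_q,-b_q\}=\{e_i,-e_i\}$. So these crossings come in pairs.
\item If $i=k$, the pairs $(P,q)$ correspond bijectively to the sets $Q=P\cup\{q\}$ of $\mathcal{P}_k$. The $k$-th coordinate of $D(Q)$ is even, so exactly one of $D(Q)\pm e_k$ lies in $X$ if and only if the first $k$ coordinates of $D(Q)$ vanish. So there are $N_k$ such crossings.
\end{itemize}
The total number of crossings is therefore also congruent to $N_k$. This proves Lemma~\ref{lem:odd}, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
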